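\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\bl}{{\boldsymbol{l}}}
\newcommand{\bmm}{{\boldsymbol{m}}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\ii}{{\rm i}}
\newcommand{\mix}{{\rm mix}}
\newcommand{\eps}{\varepsilon}
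\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\title{Asymptotic Constants for Embeddings of\\ Weighted Wiener Algebras into $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic constant of the approximation and Kolmogorov numbers of
$\cA^{s,r}_{\mix}(\T^d)\to L_p(\T^d)$ for all $2<p\le\infty$, where $\cA^{s,r}_{\mix}(\T^d)$ is the weighted Wiener algebra of mixed smoothness $s$. The constant exists and is the same as for $p=2$. This answers a question of Nguyen, Nguyen and Sickel. The main step is to show that the $n$-width of $N$ consecutive exponentials in the uniform norm is $\sqrt{1-n/N}+o(1)$.
\end{abstract}

\section{Introduction}

For a sequence $\omega=(\omega(\bk))_{\bk\in\Z^d}$ of positive numbers, the weighted Wiener algebra $\cA_\omega(\T^d)$ consists of the functions with $\sum_{\bk}\omega(\bk)|\hat f(\bk)|<\infty$. The subject of this paper is the linear approximation of such functions in $L_p(\T^d)$. Our principal example is the space $\cA^{s,r}_{\mix}(\T^d)$ of mixed smoothness $s>0$, which belongs to the weights
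\[
\omega_{s,r}(\bk):=\prod_{j=1}^d(1+|k_j|^r)^{s/r}\quad(0<r<\infty),\qquad
\omega_{s,\infty}(\bk):=\prod_{j=1}^d\max(1,|k_j|)^s .
\]
Let $u_n$ stand for either the approximation numbers $a_n$ or the Kolmogorov numbers $d_n$. Nguyen, Nguyen and Sickel \cite{NNS} found the limit of
\[
\frac{u_n\big(id:\cA^{s,r}_{\mix}(\T^d)\to L_p(\T^d)\big)}{n^{-s}(\ln n)^{s(d-1)}}
\]
for $p=2$. They call it the asymptotic constant. For $2<p\le\infty$ they proved that all accumulation points of this quotient lie between
\[
\Big(\frac{2s}{2s+1}\Big)^s\Big(\frac{2^d}{(d-1)!}\Big)^s
\qquad\text{and}\qquad
\Big(\frac{2^d}{(d-1)!}\Big)^s ,
\]
see \cite[Theorem 4.7]{NNS}. They left open both the existence of the limit and its value.

We settle both questions. For all $d\in\N$, $s>0$ and $0<r\le\infty$ we prove
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac{u_n\big(id:\cA^{s,r}_{\mix}(\T^d)\to L_p(\T^d)\big)}{n^{-s}(\ln n)^{s(d-1)}}
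=\begin{cases}
\displaystyle\Big(\frac{2s}{2s+1}\Big)^s\Big(\frac{2^d}{(d-1)!}\Big)^s, & 2\le p\le\infty,\\[3mm]
0, & 1\le p<2.
\end{cases}
\end{equation}
So uniform approximation is asymptotically no more expensive than approximation in $L_2$. For $p=\infty$ the Weyl numbers have the same limit. The result extends to all weights which are monotone in each $|k_j|$ and grow regularly. An example shows that monotonicity cannot simply be omitted. We also obtain the asymptotic constant for the target spaces $W^1_p(\T^d)$, $2\le p\le\infty$.

Behind \eqref{eq:main} is a statement about the trigonometric system. It is classical that the $n$-width of $N$ orthonormal functions in $L_2$ equals $\sqrt{1-n/N}$. We show that
\begin{equation}\label{eq:intro-width}
\inf_{\dim V\le n}\ \max_{0\le k<N}\ \inf_{v\in V}\ \sup_{x\in\T}|e^{\ii kx}-v(x)|
=\sqrt{1-n/N}+o(1),\qquad N\to\infty,
\end{equation}
uniformly in $0\le n\le N$. Note that a space spanned by $n<N$ exponentials leaves the error $1$.

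We briefly describe related work. For the Sobolev spaces of mixed smoothness the asymptotic constants are due to K\"uhn, Sickel, Ullrich \cite{KSU} in $L_2$ and to Cobos, K\"uhn, Sickel \cite{CKS} in $L_\infty$. Those arguments rely on a Hilbert space as the source space. For weighted Wiener spaces, best $n$-term approximation has been studied by Nguyen, Nguyen \cite{NN} and by Moeller, Stasyuk, Ullrich \cite{MSU}, and orders of Gelfand numbers by Moeller \cite{Moe}.

Closest to \eqref{eq:intro-width} are recent results for $1\le p<2$. Answering a question of Malykhin \cite{Mal24}, Sinai \cite{Sin} showed that $N$ consecutive exponentials can be approximated in $L_p$ with error $o(1)$ by a space of dimension $o(N)$. Malykhin \cite{Mal26} obtained power savings in both quantities. He deduced that for $d=1$ the Kolmogorov numbers in \eqref{eq:main} are $O(n^{-s-b})$ with some $b=b(p,s)>0$. The second line of \eqref{eq:main} follows from either of these papers together with Lemma \ref{lem:segments} below. We include a proof because our construction gives one in a few lines. Our contribution is the range $p>2$, which is not treated in \cite{Mal26,Sin} and, as far as we know, has remained open.

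To prove \eqref{eq:intro-width} we have to find an almost optimal subspace in $L_2$ for which the error functions have almost constant modulus. We first construct sets of any prescribed density in a finite group whose indicator functions are flattened by a certain reflection. Then we realize this reflection approximately by the Schr\"odinger group on $\T$. Kashin's theorem \cite{Kas} removes the remaining error, which is small in $L_2$. Two ingredients are familiar from the theory of matrix rigidity: tensor powers of small Fourier matrices, and the conversion of a Fourier matrix into a Toeplitz matrix by quadratic phases. See Alman, Williams \cite{AW}, Dvir, Liu \cite{DL} and \cite{Mal26,Sin}.

Section \ref{sec:prelim} contains the definitions and the results we quote. In Section \ref{sec:trig} we prove \eqref{eq:intro-width}. General weights are treated in Section \ref{sec:general} and the weights $\omega_{s,r}$ in Section \ref{sec:mix}. Section \ref{sec:sob} deals with the target space $W^1_p(\T^d)$.

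\medskip\noindent
{\bf Notation.} Function spaces are complex and $\T=\R/2\pi\Z$. Tori and finite groups carry their Haar probability measure. We write $\|\cdot\|_p$ for the norm and $\dist_p$ for the distance in the corresponding space $L_p$, and $\|\cdot|X\|$ for the norm of any other space $X$. We put $e_\bk(\bx):=e^{\ii\bk\bx}$ and, on $\T$, $\cT_N:=\spn\{e_k:|k|<N\}$. The indicator function of a set $E$ is $\one_E$, its cardinality is $|E|$, and $\F_2$ is the field with two elements. Finally, $\alpha_n\sim\beta_n$ means $\alpha_n/\beta_n\to1$.

\section{$s$-Numbers and function spaces}\label{sec:prelim}

\subsection{$s$-Numbers}

The approximation, Kolmogorov, Weyl and Bernstein numbers of a compact operator $T:X\to Y$ between Banach spaces are
\begin{align*}
a_n(T)&:=\inf_{\rank A<n}\|T-A\|, &
d_n(T)&:=\inf_{\dim V<n}\ \sup_{\|x|X\|\le1}\ \inf_{v\in V}\|Tx-v|Y\|,\\
x_n(T)&:=\sup_{\|A:\ell_2\to X\|\le1}a_n(TA), &
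b_n(T)&:=\sup_{\dim V=n}\ \inf_{x\in V,\ \|x|X\|=1}\|Tx|Y\| .
\end{align*}
They are non-increasing in $n$, and composition with operators of norm at most $1$ does not increase them. Moreover $b_n\le d_n\le a_n$ and $x_n\le a_n$, see \cite[Chapter 11]{Pie} and \cite[Section 2]{NNS}. As in \cite{NNS}, a statement about $u_n$ applies to both $a_n$ and $d_n$.

\subsection{Function spaces}

A weight is a positive sequence $\omega$ on $\Z^d$ with $\omega(\bk)\to\infty$ as $|\bk|\to\infty$. The norm of $\cA_\omega(\T^d)$ is $\sum_\bk\omega(\bk)|\hat f(\bk)|$, and $(\sigma_n)_{n\in\N}$ is the non-increasing rearrangement of $(1/\omega(\bk))_{\bk\in\Z^d}$. We call $\omega$ \emph{monotone} if $\omega(\bk)\le\omega(\bl)$ whenever $|k_j|\le|l_j|$ for all $j$. Our growth condition is
\begin{equation}\label{eq:growth}
\sigma_n\sim C\,n^{-s}(\ln n)^\beta\qquad\text{for some } C>0,\ s>0,\ \beta\ge0 .
\end{equation}
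The following is \cite[Theorems 3.3(ii) and 3.4(ii)]{NNS}.

\begin{prop}\label{prop:L2}
For every weight $\omega$,
\begin{equation}\label{eq:lambda}
\lambda_n:=u_n\big(id:\cA_\omega(\T^d)\to L_2(\T^d)\big)
=\sup_{h\ge n}\bigg(\frac{h-n+1}{\sum_{j=1}^h\sigma_j^{-2}}\bigg)^{1/2}.
\end{equation}
If \eqref{eq:growth} holds, then $\lambda_n\sim\big(\frac{2s}{2s+1}\big)^s\sigma_n$.
\end{prop}

For upper bounds it is enough to approximate single exponentials.

\begin{lemma}\label{lem:linear}
Let $\cA_\omega(\T^d)$ be continuously embedded into a Banach space $Y$, and let $V\subset Y$ be a subspace with $\dim V<n$. Suppose that for each $\bk\in\Z^d$ there is $v_\bk\in V$ with $\|e_\bk-v_\bk|Y\|\le\lambda\,\omega(\bk)$. Then $a_n(id:\cA_\omega(\T^d)\to Y)\le\lambda$.
\end{lemma}

\begin{proof}
The series $Af:=\sum_\bk\hat f(\bk)v_\bk$ converges absolutely in $V$, and $\|f-Af|Y\|\le\lambda\sum_\bk\omega(\bk)|\hat f(\bk)|$.
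\end{proof}

Kashin's theorem \cite{Kas} states that for $1\le m<M$ there is a subspace $W_0\subset\R^M$ with $\dim W_0\le m$ and
\begin{equation}\label{eq:kashin}
\min_{z'\in W_0}\|z-z'|\ell_\infty^M\|\le c\,m^{-1/2}\big(1+\ln(M/m)\big)^{3/2}\|z|\ell_2^M\|,\qquad z\in\R^M,
\end{equation}
where $c$ is an absolute constant. We need a well-known consequence.

\begin{lemma}\label{lem:kashin}
For $0<\eps\le1$ there is $C_\eps>0$ with the following property. For all $N\ge1/\eps$ there is a subspace $W\subset\cT_{2N}$ with $\dim W\le\eps N$ and $\dist_\infty(f,W)\le C_\eps\|f\|_2$ for all $f\in\cT_N$.
\end{lemma}

\begin{proof}
Let $M=3N$, $m=\lfloor\eps N\rfloor$ and $y_j=2\pi j/M$. With the Fej\'er kernel $K_N=\sum_{|l|<N}(1-|l|/N)e_l\ge0$ define $I:\C^M\to\cT_{2N}$ by
\[
Iz(x):=\frac1M\sum_{j=1}^Mz_j\,(2K_{2N}-K_N)(x-y_j).
\]
Then $\|Iz\|_\infty\le3\|z|\ell_\infty^M\|$. For $f\in\cT_N$ and $z=(f(y_j))_j$ we have $Iz=f$ and $\|z|\ell_2^M\|=\sqrt M\|f\|_2$. Put $W:=I(W_0+\ii W_0)$ and apply \eqref{eq:kashin} to the real and imaginary parts of $z$. Since $M/m\le6/\eps$, the claim follows.
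\end{proof}

\section{Widths of the trigonometric system}\label{sec:trig}

This section is devoted to the following theorem. Part (ii) is due to Sinai \cite{Sin} and Malykhin \cite{Mal26}, who prove quantitative versions.

\begin{theorem}\label{thm:trig}
Let $\eps>0$.\\
{\rm (i)} Let $0\le\theta\le1$. For all sufficiently large $N$ there is a subspace $V\subset\cT_{2N}$ with
\[
\dim V\le(1-\theta+\eps)N\qquad\text{and}\qquad\max_{0\le k<N}\dist_\infty(e_k,V)\le\sqrt\theta .
\]
{\rm (ii)} Let $1\le p<2$. For all sufficiently large $N$ there is a subspace $V\subset\cT_{2N}$ with $\dim V\le\eps N$ and $\max_{0\le k<N}\dist_p(e_k,V)\le\eps$.
\end{theorem}

\begin{cor}\label{cor:trig}
Uniformly in $0\le n\le N$ and $2\le p\le\infty$ we have
\[
\inf_{\dim V\le n}\ \max_{0\le k<N}\dist_p(e_k,V)=\sqrt{1-n/N}+o(1),\qquad N\to\infty .
\]
\end{cor}

\begin{proof}
By Bessel's inequality $\sum_{k=0}^{N-1}\dist_2(e_k,V)^2\ge N-n$, which gives the lower bound. For fixed $q\in\N$ apply Theorem \ref{thm:trig}(i) with $\eps=1/q$ and $\theta=0,1/q,\dots,1$. Together with the trivial bound $1$ this gives the upper bound $\sqrt{1-n/N+2/q}$ for all $n$, once $N$ is large.
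\end{proof}

\subsection{A reflection on a finite group}

Let $G:=\F_2^2$. We write $\mu$ for the uniform probability measure on any power $G^\nu$, and $\E$ for the mean. On $G$ we consider the reflection
\[
R\varphi:=2\,\E\varphi-\varphi .
\]
Its tensor powers, acting on functions on $G^\nu$, are also denoted by $R$. They are real unitary operators with
\[
R^2=id,\qquad R1=1,\qquad\E R\varphi=\E\varphi,\qquad R(\varphi\otimes\psi)=R\varphi\otimes R\psi .
\]
Let $b$ be the indicator function of $\{0\}\subset G$. The function $(-1)^b=1-2b$ has mean $1/2$. Hence
\begin{equation}\label{eq:basic}
R\big((-1)^b\big)=2b .
\end{equation}
Our first lemma combines \eqref{eq:basic} with the parity checks of a repeated simplex code, in the manner of the MacWilliams identity.

\begin{lemma}\label{lem:code}
Let $m\in\N$ and let $w\ge2m$ be a multiple of $2^{m-1}$. There are non-empty sets $E,B\subset G^{2w}$ with $2^{-m}\le\mu(E)\le2^{1-m}$ and
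\begin{align}
\|2^mR\one_E-1\|_p&\le2^{m+w-2w/p},\qquad1\le p<\infty,\label{eq:code-p}\\
\|R\one_E-2^{w-m}\one_B\|_2&\le2^{1-m/2}\|\one_E\|_2 .\label{eq:code-2}
\end{align}
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_{2w}$ be a list in which every vector of $\F_2^m$ occurs equally often. For $t\in\F_2^m$ put $S_t:=\{j:t\cdot\alpha_j=1\}$. If $t,t'$ are distinct and non-zero, they are linearly independent. Hence $|S_t|=w$ and $|S_t\cup S_{t'}|=3w/2$. Define
\[
E:=\Big\{y\in G^{2w}:\sum_{j=1}^{2w}b(y_j)\,\alpha_j=0\text{ in }\F_2^m\Big\},\qquad
B_t:=\{y\in G^{2w}:y_j=0\text{ for all }j\in S_t\},
\]
and let $B:=\bigcup_{t\ne0}B_t$ and $Z:=\sum_{t\ne0}\one_{B_t}$. Orthogonality of the characters of $\F_2^m$ gives
\[
\one_E(y)=2^{-m}\sum_{t\in\F_2^m}\ \prod_{j\in S_t}(-1)^{b(y_j)} .
\]
By \eqref{eq:basic} we obtain
\begin{equation}\label{eq:RE}
R\one_E=2^{-m}+2^{w-m}Z .
\end{equation}
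Since $\mu(B_t)=4^{-w}$ for $t\ne0$, this implies \eqref{eq:code-p}. Taking means in \eqref{eq:RE} we find $\mu(E)=2^{-m}(1+(2^m-1)2^{-w})$, which lies in the stated range.

Next, $\mu(B_t\cap B_{t'})=2^{-3w}$ for distinct non-zero $t,t'$. Therefore
\[
\|Z-\one_B\|_2^2\le\E\,Z(Z-1)\le2^{2m-3w}.
\]
By \eqref{eq:RE} the left-hand side of \eqref{eq:code-2} is at most $2^{-m}+2^{-w/2}\le2^{1-m}$. As $\|\one_E\|_2\ge2^{-m/2}$, the proof is complete.
\end{proof}

Thus $R$ maps $\one_E$ approximately to a large multiple of another indicator function. We need the multiple to be exactly $2$, because $1-2\cdot\one_Y$ has modulus one for every set $Y$. To achieve this we use Lemma \ref{lem:code} twice, in opposite directions.

\begin{lemma}\label{lem:two}
For each $m\ge3$ there are subsets $X_m,Y_m$ of a power of $G$ such that $\tau_m:=\mu(X_m)\in(0,2^{1-m}]$ and
\[
\|R\one_{X_m}-2\cdot\one_{Y_m}\|_2^2=o(\tau_m),\qquad m\to\infty .
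\]
\end{lemma}

\begin{proof}
Let $w=2^m$. Lemma \ref{lem:code} provides sets $E^0,B^0$ for the parameters $(m,w)$ and $E^1,B^1$ for $(m+1,w)$. Put $c:=2^{w-m-1}$, $\delta:=2^{1-m/2}$ and
\[
\varphi_0:=R\one_{E^0},\qquad\psi_0:=2c\,\one_{B^0},\qquad\varphi_1:=R\one_{E^1},\qquad\psi_1:=c\,\one_{B^1}.
\]
Then $\|\varphi_j-\psi_j\|_2\le\delta\|\varphi_j\|_2$ for $j=0,1$. Define $X_m:=E^0\times B^1$ and $Y_m:=B^0\times E^1$. Clearly $0<\tau_m\le2^{1-m}$. Because $R^2=id$, we have
\[
c\,\big(R\one_{X_m}-2\cdot\one_{Y_m}\big)=\varphi_0\otimes R\psi_1-\psi_0\otimes R\varphi_1 .
\]
Since $id\otimes R$ is unitary, the norm of this function equals
\[
\|\varphi_0\otimes(\psi_1-\varphi_1)+(\varphi_0-\psi_0)\otimes\varphi_1\|_2\le2\delta\|\varphi_0\|_2\|\varphi_1\|_2 .
\]
On the other hand, $c\sqrt{\tau_m}=\|\varphi_0\|_2\|\psi_1\|_2\ge(1-\delta)\|\varphi_0\|_2\|\varphi_1\|_2$. Hence
$\|R\one_{X_m}-2\cdot\one_{Y_m}\|_2\le\frac{2\delta}{1-\delta}\sqrt{\tau_m}$, and $\delta\to0$ as $m\to\infty$.
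\end{proof}

\begin{prop}\label{prop:flat}
Let $0<\theta<1$ and $\delta>0$. There are $\nu\in\N$, a set $A\subset G^\nu$ and a function $\Phi:G^\nu\to\{-\sqrt\theta,\sqrt\theta\}$ such that $|\mu(A)-\theta|\le\delta$ and $\|R\Phi-\one_A\|_2\le\delta$.
\end{prop}

\begin{proof}
All limits refer to $m\to\infty$. Let $X_m^c$ be the complement of $X_m$ and put
\[
g:=R\one_{X_m^c}=1-R\one_{X_m},\qquad v:=1-2\cdot\one_{Y_m}.
\]
Then $\|g\|_2^2=1-\tau_m$, $|v|=1$ and $\|g-v\|_2^2=o(\tau_m)$. Consequently
\[
\|g\|_1\ge\E(gv)=\tfrac12\big(\|g\|_2^2+1-\|g-v\|_2^2\big)=1-\tfrac12\tau_m-o(\tau_m).
\]
Let $A$ be the Cartesian product of $l:=\lceil\tau_m^{-1}\ln(1/\theta)\rceil$ copies of $X_m^c$. Then $R\one_A=g^{\otimes l}$ and
\[
\mu(A)=(1-\tau_m)^l=\theta+o(1),\qquad\|R\one_A\|_1=\|g\|_1^l\ge\sqrt\theta-o(1).
\]
Let $\Phi:=\sqrt\theta$ where $R\one_A\ge0$, and $\Phi:=-\sqrt\theta$ elsewhere. We obtain
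\[
\|R\Phi-\one_A\|_2^2=\|\Phi-R\one_A\|_2^2=\theta-2\sqrt\theta\,\|R\one_A\|_1+\mu(A)\le o(1).
\]
It remains to take $m$ large.
\end{proof}

\subsection{Transfer to the torus}

For $t\in\R$ and a trigonometric polynomial $f$ on $\T$ let
\[
U_tf:=\sum_{l\in\Z}\hat f(l)\,e^{\ii tl^2}e_l .
\]
The operators $U_t$ form the Schr\"odinger group. By a lacunary substitution they can imitate $R$.

\begin{lemma}\label{lem:circle}
Let $\Phi:G^\nu\to\R$, $1\le p\le\infty$, $\eps>0$, and let $\psi:\C\to\R$ be a Lipschitz function. There are a trigonometric polynomial $f$ on $\T$ and $t\in\R$ such that
\[
\|U_tf\|_p\le\|\Phi\|_p+\eps\qquad\text{and}\qquad\frac1{2\pi}\int_\T\psi(f(x))\,dx\le\E\,\psi(R\Phi)+\eps .
\]
\end{lemma}

\begin{proof}
{\it Step 1.} Passage to $\T^D$, where $D:=2\nu$. Identify $G^\nu$ with $\F_2^D$ and consider the quadratic form
\[
Q(\bl):=\sum_{j=1}^\nu\big(l_{2j-1}^2+l_{2j-1}l_{2j}+l_{2j}^2\big)=:\sum_{i\le j}c_{ij}l_il_j,\qquad\bl\in\Z^D .
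\]
On $G$ the operator $R$ fixes the constants and changes the sign of the other three characters. Hence the characters $\chi_\xi(y)=(-1)^{\xi\cdot y}$, $\xi\in\{0,1\}^D$, satisfy $R\chi_\xi=(-1)^{Q(\xi)}\chi_\xi$.

Define $\kappa:\T^D\to\F_2^D$ by $\kappa(\bx)_j=0$ if $x_j\in[0,\pi)$ and $\kappa(\bx)_j=1$ if $x_j\in[\pi,2\pi)$. This map preserves measure. The spectrum of $\chi_\xi\circ\kappa$ lies in $\xi+2\Z^D$, and on this set $Q\equiv Q(\xi)\pmod2$. So the Fourier multiplier $\widetilde R$ on $L_2(\T^D)$ with symbol $(-1)^{Q(\bl)}$ satisfies
\[
\widetilde R(\Phi\circ\kappa)=(R\Phi)\circ\kappa .
\]
Let $P$ be a Fej\'er mean of $\Phi\circ\kappa$ and $F:=\widetilde RP$. Then $\|P\|_p\le\|\Phi\|_p$. As the order of the mean grows, $F$ tends to $(R\Phi)\circ\kappa$ in $L_2(\T^D)$. We fix $P$ such that the mean value of $\psi(F)$ is at most $\E\,\psi(R\Phi)+\eps/2$.

\smallskip\noindent
{\it Step 2.} Passage to $\T$. Let $L\in4\N$ and $\bmm:=(m_1,\dots,m_D)$ with $m_j:=L^{2^j}$. Write
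\[
(\bmm\bl)^2=\sum_{i\le j}M_{ij}l_il_j,\qquad M_{jj}=m_j^2,\qquad M_{ij}=2m_im_j\quad(i<j),
\]
and put
\[
t:=\pi\sum_{i\le j}\frac{c_{ij}}{M_{ij}},\qquad f(x):=F(x\bmm).
\]
The exponents $2^i+2^j$, $i\le j$, are pairwise distinct. Therefore the quotient of two of the $M_{ij}$ with different index pairs is either an even integer or at most $2/L$. It follows that $tM_{ij}\equiv\pi c_{ij}+O(1/L)$ modulo $2\pi$. Thus $e^{\ii t(\bmm\bl)^2}\to(-1)^{Q(\bl)}$ for each fixed $\bl$ as $L\to\infty$. Since $\hat F(\bl)=(-1)^{Q(\bl)}\hat P(\bl)$, we conclude that
\[
\sup_{x\in\T}|U_tf(x)-P(x\bmm)|\le\sum_\bl|\hat P(\bl)|\,\big|(-1)^{Q(\bl)}e^{\ii t(\bmm\bl)^2}-1\big|\longrightarrow0 .
\]
For fixed $\bl\ne0$ we have $\bmm\bl\ne0$ if $L$ is large. By the Weierstrass theorem, for every continuous $H$ on $\T^D$ the mean value of $x\mapsto H(x\bmm)$ therefore tends to the mean value of $H$. We apply this to $H=\psi(F)$ and, if $p<\infty$, to $H=|P|^p$. For $p=\infty$ we use $|P(x\bmm)|\le\|P\|_\infty$. Both assertions follow for large $L$.
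\end{proof}

In the next proposition $C_\eps$ is the constant from Lemma \ref{lem:kashin}.

\begin{prop}\label{prop:transfer}
Let $0<\eps\le1$, $\eta:=\eps/C_\eps$ and $\psi(z):=\min(1,|1-z|/\eta)$. Let $\Phi:G^\nu\to\R$ and $1\le p\le\infty$. For all sufficiently large $N$ there is a subspace $V\subset\cT_{2N}$ with
\[
\dim V\le\big(\E\,\psi(R\Phi)+4\eps\big)N\qquad\text{and}\qquad\max_{0\le k<N}\dist_p(e_k,V)\le\|\Phi\|_p+2\eps .
\]
\end{prop}

\begin{proof}
{\it Step 1.} The error functions. Take $f$ and $t$ from Lemma \ref{lem:circle} and let $K$ be the degree of $f$. These do not depend on $N$. Put
\[
g_k:=e^{\ii tk^2}e_k,\qquad h_k:=\sum_{|l|\le K}\hat f(l)\,g_{k+l}.
\]
Expanding $(k+l)^2$ we see that $h_k(x)=g_k(x)\,(U_tf)(x+2tk)$. Hence
\begin{equation}\label{eq:hk}
\|h_k\|_p\le\|\Phi\|_p+\eps\qquad\text{for all }k .
\end{equation}
{\it Step 2.} The subspace. Let $y_j:=2\pi j/N$. The functions
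\[
\gamma_j:=N^{-1/2}\sum_{k=0}^{N-1}e^{-\ii ky_j}g_k\in\cT_N,\qquad0\le j<N,
\]
are orthonormal, and $g_k=N^{-1/2}\sum_je^{\ii ky_j}\gamma_j$ for $0\le k<N$. For $K\le k<N-K$ this yields
\begin{equation}\label{eq:diag}
g_k-h_k=N^{-1/2}\sum_{j=0}^{N-1}\big(1-f(y_j)\big)e^{\ii ky_j}\gamma_j .
\end{equation}
Let $J:=\{j:|1-f(y_j)|\ge\eta\}$. By convergence of Riemann sums, for large $N$,
\[
|J|\le\sum_{j=0}^{N-1}\psi(f(y_j))\le\big(\E\,\psi(R\Phi)+2\eps\big)N .
\]
Let $V$ be spanned by the $\gamma_j$ with $j\in J$, by the space $W$ from Lemma \ref{lem:kashin}, and by the $e_k$ with $0\le k<K$ or $N-K\le k<N$. If also $2K\le\eps N$, then $\dim V$ satisfies the stated bound.

Let $K\le k<N-K$. The terms of \eqref{eq:diag} with $j\in J$ belong to $V$. The sum of the other terms is an element of $\cT_N$ with $L_2$-norm at most $\eta$, so its uniform distance from $W$ is at most $C_\eps\eta=\eps$. With \eqref{eq:hk} we get
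$\dist_p(e_k,V)=\dist_p(g_k,V)\le\|\Phi\|_p+2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trig}]
{\it Step 1.} Proof of (i). The cases $\theta=0$ and $\theta=1$ are trivial. Otherwise fix $0<\delta<\sqrt\theta/2$ with $10\delta\le\eps$, and put $\theta':=(\sqrt\theta-2\delta)^2\ge\theta-4\delta$. We use Proposition \ref{prop:transfer} with $\delta$ in place of $\eps$; let $\eta$ and $\psi$ be chosen accordingly. By Proposition \ref{prop:flat} there are $\Phi$ and $A$ with
\[
\|\Phi\|_\infty=\sqrt{\theta'},\qquad\mu(A)\ge\theta'-\delta,\qquad\|R\Phi-\one_A\|_2\le\delta\eta .
\]
The function $\psi$ has Lipschitz constant $1/\eta$, vanishes at $1$ and is bounded by $1$. Hence $\E\,\psi(R\Phi)\le1-\mu(A)+\delta\le1-\theta+6\delta$. Proposition \ref{prop:transfer} with $p=\infty$ now gives dimension at most $(1-\theta+10\delta)N$ and error at most $\sqrt{\theta'}+2\delta=\sqrt\theta$.

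\smallskip\noindent
{\it Step 2.} Proof of (ii). We may assume $\eps\le1$. Take $E$ from Lemma \ref{lem:code} with $w=2^m$, and put $\Phi:=1-2^mR\one_E$. Since $p<2$, \eqref{eq:code-p} shows that $\|\Phi\|_p\to0$ as $m\to\infty$. Moreover $R\Phi=1-2^m\one_E$ equals $1$ outside $E$, so $\E\,\psi(R\Phi)\le2^{1-m}$. For large $m$ the claim follows from Proposition \ref{prop:transfer} with $\eps/5$ in place of $\eps$.
\end{proof}

\section{$s$-Numbers of embeddings of weighted Wiener algebras}\label{sec:general}

We now cut the frequency domain into pieces to which Theorem \ref{thm:trig} applies. The parameter $\theta$ will vary from piece to piece.

\subsection{Approximation and Kolmogorov numbers of $id:\cA_\omega(\T^d)\to L_p(\T^d)$}

A \emph{segment} is a finite set of consecutive points of $\Z^d$ on a line parallel to a coordinate axis. Suppose a segment has $N$ points, is parallel to the $\ell$th axis and starts at $\bl$. Then its exponentials are $e_\bl(\bx)e_j(x_\ell)$, $0\le j<N$. Theorem \ref{thm:trig} carries over to them by the map $v\mapsto e_\bl(\bx)v(x_\ell)$, which preserves all $L_p$-norms.

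\begin{lemma}\label{lem:segments}
Let $\omega$ be a monotone weight, $N\in\N$ and $0\le\rho_0<\rho_1$. Suppose that $\{\bk:\omega(\bk)<\rho_1\}$ has at most $h$ elements, where $h\ge1$. Then $\Gamma:=\{\bk:\rho_0\le\omega(\bk)<\rho_1\}$ is the disjoint union of segments with $N$ points each and a remainder of at most
\[
2dN\,h^{1-1/d}(1+2\ln h)^{d-1}
\]
points.
\end{lemma}

\begin{proof}
For $\bk\in\Gamma$ let $\ell(\bk)$ be the first index $\ell$ at which $|k_\ell|$ is maximal. By monotonicity $\omega<\rho_1$ on the box $\{\bl:|l_j|\le|k_j|\text{ for all }j\}$. Hence $\prod_j(1+|k_j|)\le h$, and so
\[
\prod_{j\ne\ell(\bk)}(1+|k_j|)\le H:=h^{1-1/d}.
\]
The number of points of $\Z^{d-1}$ satisfying this inequality is at most
\[
H\Big(\sum_{|k|\le H-1}\frac1{1+|k|}\Big)^{d-1}\le H(1+2\ln h)^{d-1}.
\]
Fix $\ell$ and the coordinates $k_j$, $j\ne\ell$. The conditions $\bk\in\Gamma$ and $\ell(\bk)=\ell$ then say that $|k_\ell|$ lies in a certain interval, so they describe at most two segments. Thus $\Gamma$ is a disjoint union of at most $2dH(1+2\ln h)^{d-1}$ segments. Each of them splits into segments with $N$ points and fewer than $N$ further points.
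\end{proof}

Recall that $\lambda_n$ is the $L_2$-error from \eqref{eq:lambda}. The information on the degree in the next proposition will be used in Section \ref{sec:sob}.

\begin{prop}\label{prop:space}
Let $\omega$ be a monotone weight satisfying \eqref{eq:growth} and let $\eps>0$. There is $N\in\N$ such that for all sufficiently large $n$ there is a space $V_n$ of trigonometric polynomials with $\dim V_n<(1+\eps)n$ and the following property. For each $\bk\in\Z^d$ there is $v_\bk\in V_n$ with
\[
e_\bk-v_\bk=e_\bk\,\varphi_\bk,\qquad\|\varphi_\bk\|_\infty\le\lambda_n\,\omega(\bk),
\]
where $\varphi_\bk$ is a trigonometric polynomial of degree less than $3N$ in one of the variables.
\end{prop}

\begin{proof}
{\it Step 1.} The relevant frequencies. Put
\[
\theta_\bk:=\lambda_n^2\,\omega(\bk)^2,\qquad\Lambda:=\{\bk:\theta_\bk<1\}.
\]
Fix an integer $K>1+\frac1{2s}$. By \eqref{eq:growth} and Proposition \ref{prop:L2} we have $\sigma_{Kn}<\lambda_n$ for large $n$, hence $|\Lambda|<Kn$. We claim that
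\begin{equation}\label{eq:trace}
\sum_{\bk\in\Lambda}(1-\theta_\bk)\le n-1 .
\end{equation}
This is obvious if $h:=|\Lambda|<n$. If $h\ge n$, then \eqref{eq:lambda} gives $\sum_{\bk\in\Lambda}\theta_\bk=\lambda_n^2\sum_{j=1}^h\sigma_j^{-2}\ge h-n+1$, which is \eqref{eq:trace}.

\smallskip\noindent
{\it Step 2.} Construction of $V_n$. Fix an integer $q\ge4K/\eps$. Then fix $N$ so large that Theorem \ref{thm:trig}(i) holds for the values $\theta=0,1/q,\dots,(q-1)/q$, with $1/q$ in place of $\eps$. Split $\Lambda$ into the sets
\[
\Gamma_i:=\{\bk:i/q\le\theta_\bk<(i+1)/q\},\qquad0\le i<q .
\]
By Lemma \ref{lem:segments} with $h=Kn$, each $\Gamma_i$ is a disjoint union of segments with $N$ points and a remainder of $o(n)$ points. For each of these segments $I\subset\Gamma_i$, Theorem \ref{thm:trig}(i) with $\theta=i/q$ provides a space $V_I$ with
\[
\dim V_I\le\Big(1-\frac iq+\frac1q\Big)N\le\sum_{\bk\in I}\Big(1-\theta_\bk+\frac2q\Big).
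\]
For $\bk\in I$ it also provides $v_\bk\in V_I$ with $\|e_\bk-v_\bk\|_\infty\le\sqrt{i/q}\le\lambda_n\omega(\bk)$. Since the space in Theorem \ref{thm:trig} lies in $\cT_{2N}$, the function $\varphi_\bk=e_{-\bk}(e_\bk-v_\bk)$ has the required form.

Let $V_n$ be spanned by all the $V_I$ and by the $e_\bk$ with $\bk$ in one of the remainders. For such $\bk$ take $v_\bk=e_\bk$. For $\bk\notin\Lambda$ take $v_\bk=0$, which is admissible because $\lambda_n\omega(\bk)\ge1$. Finally, \eqref{eq:trace} gives
\[
\dim V_n\le n-1+\frac{2Kn}q+o(n)<(1+\eps)n
\]
for large $n$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $\omega$ be a monotone weight satisfying \eqref{eq:growth}.\\
{\rm (i)} If $2\le p\le\infty$, then
\[
\lim_{n\to\infty}\frac{u_n\big(id:\cA_\omega(\T^d)\to L_p(\T^d)\big)}{n^{-s}(\ln n)^\beta}=\Big(\frac{2s}{2s+1}\Big)^sC .
\]
{\rm (ii)} If $1\le p<2$, then this limit exists and equals $0$.
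\end{theorem}

\begin{proof}
{\it Step 1.} Proof of (i). Put $\alpha_n:=a_n(id:\cA_\omega(\T^d)\to L_\infty(\T^d))$. From $\|\cdot\|_2\le\|\cdot\|_p\le\|\cdot\|_\infty$ we get
\[
\lambda_n\le u_n\big(id:\cA_\omega(\T^d)\to L_p(\T^d)\big)\le\alpha_n .
\]
Let $\eps>0$. For large $n$ we apply Proposition \ref{prop:space} with the index $n':=\lfloor n/(1+\eps)\rfloor$. Then $\dim V_{n'}<n$, and Lemma \ref{lem:linear} gives $\alpha_n\le\lambda_{n'}$. By \eqref{eq:growth} and Proposition \ref{prop:L2} we have $\lambda_{n'}\sim(1+\eps)^s\lambda_n$. As $\eps$ is arbitrary, $\alpha_n\sim\lambda_n$. This proves (i).

\smallskip\noindent
{\it Step 2.} Proof of (ii). Let $0<\delta<1$ and fix an integer $K$ with $K^{-s}<\delta$. For large $n$ the set $\Lambda:=\{\bk:\delta\sigma_n\omega(\bk)<1\}$ has fewer than $Kn$ elements. Let $\Gamma:=\{\bk\in\Lambda:\omega(\bk)\ge1/\sigma_{\lceil n/2\rceil}\}$. Then $|\Lambda\setminus\Gamma|<n/2$, and for large $n$ we have $\delta\sigma_n\omega(\bk)\ge3^{-s}\delta$ on $\Gamma$.

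Fix $N$ as in Theorem \ref{thm:trig}(ii) with $\eps=\min(3^{-s}\delta,1/(4K))$, and decompose $\Gamma$ by Lemma \ref{lem:segments}. Let $V$ be spanned by the spaces belonging to the segments and by the $e_\bk$ for all other $\bk\in\Lambda$. Then $\dim V\le n/4+n/2+o(n)<n$, and $\dist_p(e_\bk,V)\le\delta\sigma_n\omega(\bk)$ for all $\bk\in\Z^d$. Lemma \ref{lem:linear} yields $u_n(id:\cA_\omega(\T^d)\to L_p(\T^d))\le\delta\sigma_n$ for large $n$. Since $\delta$ is arbitrary, (ii) follows.
\end{proof}

For $p=2$ the condition \eqref{eq:growth} alone determines the asymptotic constant. For $p=\infty$ it does not.

\begin{prop}\label{prop:example}
For each $s>0$ there is a weight $\omega$ on $\Z$ with $\sigma_n=n^{-s}$ and
\[
u_n\big(id:\cA_\omega(\T)\to L_\infty(\T)\big)\sim n^{-s}.
\]
\end{prop}

\begin{proof}
Choose an enumeration $(k_j)_{j\in\N}$ of $\Z$ with $k_j=j!$ whenever $j$ is not a square, and put $\omega(k_j):=j^s$. Lemma \ref{lem:linear} with $V=\spn\{e_{k_j}:j<n\}$ gives $u_n\le n^{-s}$.

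Fix $j_0\ge3$ and let $J$ consist of the first $n$ non-squares $j\ge j_0$. Then $\max J\sim n$. Given $f=\sum_{j\in J}c_je_{k_j}$, choose $y_j\in[-\pi,\pi]$, $j\in J$, successively such that
\[
c_j\exp\Big(\ii\,j!\sum_{i\in J,\ i\le j}\frac{y_i}{i!}\Big)=|c_j| .
\]
Put $x:=\sum_{i\in J}y_i/i!$. Since $\sum_{i>j}j!/i!\le1/j$, we obtain
\[
\|f\|_\infty\ge\operatorname{Re}f(x)\ge\cos(\pi/j_0)\sum_{j\in J}|c_j|\ge\cos(\pi/j_0)\,(\max J)^{-s}\,\|f|\cA_\omega(\T)\| .
\]
Hence $u_n\ge b_n\ge\cos(\pi/j_0)(\max J)^{-s}$. Now let $n\to\infty$ and then $j_0\to\infty$.
\end{proof}

\subsection{Weyl numbers of $id:\cA_\omega(\T^d)\to L_\infty(\T^d)$}

\begin{theorem}\label{thm:weyl}
For every weight $\omega$ and all $n\in\N$ we have $x_n(id:\cA_\omega(\T^d)\to L_\infty(\T^d))\ge\lambda_n$. If $\omega$ is monotone and satisfies \eqref{eq:growth}, then
\[
\lim_{n\to\infty}\frac{x_n\big(id:\cA_\omega(\T^d)\to L_\infty(\T^d)\big)}{n^{-s}(\ln n)^\beta}=\Big(\frac{2s}{2s+1}\Big)^sC .
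\]
\end{theorem}

\begin{proof}
The lower bound rests on a standard reproducing kernel argument, compare \cite{CKS}. Enumerate $\Z^d$ such that $1/\omega(\bk_j)=\sigma_j$. For $h\ge n$ put $c:=(\sum_{j=1}^h\sigma_j^{-2})^{-1/2}$ and $A\xi:=c\sum_{j=1}^h\xi_je_{\bk_j}$. By the Cauchy--Schwarz inequality $\|A:\ell_2\to\cA_\omega(\T^d)\|\le1$.

An operator $B:\ell_2\to L_\infty(\T^d)$ of rank less than $n$ vanishes on a subspace $X\subset\C^h\subset\ell_2$ of dimension $q:=h-n+1$. Let $f_1,\dots,f_q$ be an $L_2$-orthonormal basis of $A(X)$. There is a point $\bx$ with $\sum_j|f_j(\bx)|^2\ge q$. Then $f:=\sum_j\overline{f_j(\bx)}f_j$ satisfies $f(\bx)=\|f\|_2^2\ge\sqrt q\,\|f\|_2$. Writing $f=A\xi$ with $\xi\in X$, we have $\|f\|_2=c\,\|\xi|\ell_2\|$. Hence $\|A-B:\ell_2\to L_\infty(\T^d)\|\ge c\sqrt q$. Taking the supremum over $h$ gives $x_n\ge\lambda_n$.

The second assertion follows from $x_n\le a_n$ and Theorem \ref{thm:general}(i).
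\end{proof}

\section{Function spaces of dominating mixed smoothness}\label{sec:mix}

The weights $\omega_{s,r}$ are monotone. By \cite[Theorem 4.3]{KSU}, see also \cite[Proposition 4.2]{NNS}, they satisfy \eqref{eq:growth} with $\beta=s(d-1)$ and $C=(2^d/(d-1)!)^s$. Theorems \ref{thm:general} and \ref{thm:weyl} therefore give our main result.

\begin{theorem}\label{thm:mix}
Let $d\in\N$, $0<s<\infty$ and $0<r\le\infty$.\\
{\rm (i)} For $2\le p\le\infty$ the approximation and Kolmogorov numbers satisfy
\[
\lim_{n\to\infty}\frac{u_n\big(id:\cA^{s,r}_{\mix}(\T^d)\to L_p(\T^d)\big)}{n^{-s}(\ln n)^{s(d-1)}}
=\Big(\frac{2s}{2s+1}\Big)^s\Big(\frac{2^d}{(d-1)!}\Big)^s .
\]
For $p=\infty$ the same holds for the Weyl numbers.\\
{\rm (ii)} For $1\le p<2$ we have $u_n(id:\cA^{s,r}_{\mix}(\T^d)\to L_p(\T^d))=o\big(n^{-s}(\ln n)^{s(d-1)}\big)$.
\end{theorem}

\begin{remark}
(i) Let $\cA(\T^d)$ be the unweighted Wiener algebra. In \cite[Remark 4.8(iii)]{NNS} it is asked whether the target spaces $\cA(\T^d)$ and $L_\infty(\T^d)$ lead to the same approximation numbers, as they do for Hilbert source spaces \cite{CKS}. They do not. For the target $\cA(\T^d)$ one has $a_n=\sigma_n$ by \cite[Theorem 3.1]{NNS}. Hence
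\[
\lim_{n\to\infty}\frac{a_n\big(id:\cA^{s,r}_{\mix}(\T^d)\to\cA(\T^d)\big)}{a_n\big(id:\cA^{s,r}_{\mix}(\T^d)\to L_\infty(\T^d)\big)}=\Big(1+\frac1{2s}\Big)^s>1 .
\]
(ii) Our argument gives no useful rate of convergence in Theorem \ref{thm:mix}. It does not determine the exact order of $u_n$ for $p<2$; see \cite[Corollary 1.9]{Mal26} for bounds when $d=1$. We also make no claim about Bernstein numbers for $p\ne2$ or Weyl numbers for $p\notin\{2,\infty\}$.
\end{remark}

\section{$s$-Numbers of $id:\cA^{s,2}_{\mix}(\T^d)\to W^1_p(\T^d)$}\label{sec:sob}

We equip the isotropic Sobolev space $W^1_p(\T^d)$ with the norm
\[
\|f|W^1_p(\T^d)\|:=\big\|(|f|^2+|\nabla f|^2)^{1/2}\big\|_p .
\]
For $p=2$ this is the space $H^1(\T^d)$ of \cite[Section 5]{NNS}. Let $s>1$ and put
\[
\langle\bk\rangle:=\Big(1+\sum_{j=1}^dk_j^2\Big)^{1/2},\qquad
\omega(\bk):=\frac{\omega_{s,2}(\bk)}{\langle\bk\rangle},\qquad
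S:=\sum_{k=1}^\infty(1+k^2)^{-\frac s{2(s-1)}} .
\]
The weight $\omega$ is monotone, because $y\mapsto(1+y)^s/(c+y)$ increases on $[0,\infty)$ for $c\ge1$. By \cite[Theorem 5.1]{NNS} its rearrangement satisfies
\begin{equation}\label{eq:energy}
\sigma_n\sim(2d)^{s-1}(2S+1)^{(s-1)(d-1)}\,n^{-(s-1)} .
\end{equation}

\begin{theorem}\label{thm:sob}
Let $d\in\N$, $s>1$ and $2\le p\le\infty$. Then
\[
\lim_{n\to\infty}\frac{u_n\big(id:\cA^{s,2}_{\mix}(\T^d)\to W^1_p(\T^d)\big)}{n^{-s+1}}
=\Big(\frac{2s-2}{2s-1}\Big)^{s-1}(2d)^{s-1}(2S+1)^{(s-1)(d-1)} .
\]
\end{theorem}

\begin{proof}
Let $\lambda_n$ be given by \eqref{eq:lambda} for the weight $\omega$. By \eqref{eq:energy} and Proposition \ref{prop:L2}, applied with $s-1$ in place of $s$, the sequence $n^{s-1}\lambda_n$ tends to the stated constant.

\smallskip\noindent
{\it Step 1.} Estimate from below. The Fourier multiplier with symbol $\langle\bk\rangle$ maps $\cA^{s,2}_{\mix}(\T^d)$ isometrically onto $\cA_\omega(\T^d)$, and $W^1_2(\T^d)$ isometrically onto $L_2(\T^d)$. So $u_n=\lambda_n$ for $p=2$, and $u_n\ge\lambda_n$ for $p\ge2$.

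\smallskip\noindent
{\it Step 2.} Estimate from above. It suffices to consider $a_n$ and $p=\infty$. Let $\eps>0$ and take $N$, $V_n$, $v_\bk$, $\varphi_\bk$ from Proposition \ref{prop:space}. The product rule and Bernstein's inequality give
\[
\|e_\bk-v_\bk|W^1_\infty(\T^d)\|\le\langle\bk\rangle\|\varphi_\bk\|_\infty+\big\||\nabla\varphi_\bk|\big\|_\infty
\le(\langle\bk\rangle+3N)\,\lambda_n\,\omega(\bk).
\]
If $\langle\bk\rangle\ge3N/\eps$, the right-hand side is at most $(1+\eps)\lambda_n\omega_{s,2}(\bk)$. The number of the remaining $\bk$ does not depend on $n$, and we add their exponentials to $V_n$. For large $n$ the enlarged space has dimension less than $(1+2\eps)n$. Lemma \ref{lem:linear} yields
\[
a_{\lceil(1+2\eps)n\rceil}\big(id:\cA^{s,2}_{\mix}(\T^d)\to W^1_\infty(\T^d)\big)\le(1+\eps)\lambda_n .
\]
Hence $\limsup_{n\to\infty}a_n/\lambda_n\le(1+\eps)(1+2\eps)^{s-1}$. Letting $\eps\to0$ completes the proof.
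\end{proof}

\begin{remark}
For $p=2$ this is \cite[Theorem 5.3(ii)]{NNS}, up to a correction. There the first factor is printed as $(2s/(2s+1))^s$. Since the decay exponent in \eqref{eq:energy} is $s-1$, the proof given there leads to the factor stated above.
\end{remark}

\end{document}
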